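# Homogenization with defects rare at infinity: a short proof by energy estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goudey proved that a periodic coefficient perturbed by defects that are rare at infinity admits a corrector with the same structure, and that the two-scale expansion has error $O(\varepsilon)$. We give a short, self-contained proof of both theorems. The corrector comes from one energy estimate on dyadic annuli, valid for every bounded elliptic coefficient. We use no Green function, no Avellaneda–Lin theory, no concentration-compactness and no continuity method.

## 1. Introduction

### 1.1 The theorems

Throughout, $d\ge2$, "periodic" means $\mathbb Z^d$-periodic, and function spaces are understood componentwise. Fix $\alpha\in(0,1)$, and let $C^\alpha$ be the space of bounded, uniformly $\alpha$-Hölder functions on $\mathbb R^d$. A measurable matrix field $a$, not necessarily symmetric, is *elliptic* if $\xi\cdot a\xi\ge\lambda|\xi|^2$ and $|a\xi|\le\Lambda|\xi|$ a.e. for all $\xi$, with constants $\lambda,\Lambda>0$.

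Fix $C_0>1$. As in [10], the defects are located at the points of
$$\mathcal G=\Big\{\big(\operatorname{sign}(n_i)\,2^{|n_i|}\big)_{1\le i\le d}\ :\ n\in\mathbb Z^d,\ \ \big||n_i|-|n_j|\big|\le C_0\text{ whenever }n_in_j\ne0\Big\},$$
where $\operatorname{sign}(0)=0$. Let $V_z=\{x:|x-z|\le|x-z'|\text{ for all }z'\in\mathcal G\}$ be the Voronoi cell of $z\in\mathcal G$. Let $L^2_{\rm unif}$ be the space of $f$ with $\sup_x\|f\|_{L^2(B_1(x))}<\infty$. The space $\mathcal B^2$ consists of those $f\in L^2_{\rm unif}$ that have a *profile* $f_\infty\in L^2(\mathbb R^d)$, meaning that
$$\|f-f_\infty(\cdot-z)\|_{L^2(V_z)}\to0\qquad(z\in\mathcal G,\ |z|\to\infty).$$

The assumption on the coefficient is:

**(A)** $a=a_{\rm per}+\tilde a$, where $a_{\rm per}$ is periodic, $a$ and $a_{\rm per}$ are elliptic, and $a_{\rm per},\tilde a\in C^\alpha$.

**Theorem 1.** *Assume (A) and $\tilde a\in\mathcal B^2$. For every $p\in\mathbb R^d$ there is $w_p\in H^1_{\rm loc}(\mathbb R^d)$, unique up to an additive constant, such that*
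$$\operatorname{div}\big(a(p+\nabla w_p)\big)=0\ \text{ in }\mathbb R^d,\qquad \lim_{|x|\to\infty}\frac{|w_p(x)|}{1+|x|}=0,\qquad \nabla w_p\in(L^2_{\rm per}+\mathcal B^2)\cap C^\alpha .$$

Let $w_{{\rm per},p}$ be the periodic corrector of $a_{\rm per}$. The periodic homogenized matrix, which is elliptic, is given by $a^*p=\int_{(0,1)^d}a_{\rm per}(p+\nabla w_{{\rm per},p})$. Write $w_k=w_{e_k}$, with any fixed choice of additive constants.

**Theorem 2.** *Assume (A), $\tilde a\in\mathcal B^2$ and $d\ge3$. Let $\Omega$ be a bounded $C^{1,1}$ domain, $\Omega_1\Subset\Omega$, $f\in L^2(\Omega)$ and $\varepsilon>0$. Let $u^\varepsilon,u^*\in H^1_0(\Omega)$ solve $-\operatorname{div}(a(\cdot/\varepsilon)\nabla u^\varepsilon)=f=-\operatorname{div}(a^*\nabla u^*)$, and put*
$$R^\varepsilon=u^\varepsilon-u^*-\varepsilon\sum_{k=1}^dw_k(\cdot/\varepsilon)\,\partial_ku^* .$$
*Then, with $C$ independent of $f$ and $\varepsilon$,*
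$$\|R^\varepsilon\|_{L^2(\Omega)}+\|\nabla R^\varepsilon\|_{L^2(\Omega_1)}\le C\varepsilon\|f\|_{L^2(\Omega)}.$$

These contain the two main results of Goudey [10, Theorems 1 and 2], which are stated for $d\ge3$, $\tilde a_\infty\in C^\alpha$ and $\Omega$ of class $C^{2,1}$.

### 1.2 Previous work

For a single defect $\tilde a\in L^r(\mathbb R^d)$, correctors were constructed by Blanc, Le Bris and Lions [2, 3, 4], and rates were proved by Blanc, Josien and Le Bris [1]. Braides, Dal Maso and Le Bris [5] later proved qualitative stability of the homogenized limit under general perturbations of zero average.

To my knowledge, the only existing proof of Theorems 1 and 2 is Goudey's. It has five stages.

1. The equation with coefficient $a_{\rm per}$ and data in $\mathcal B^2$ is solved using the Avellaneda–Lin bounds on the Green function and a family of enlarged Voronoi cells.
2. An a priori estimate for the coefficient $a$ is proved by concentration-compactness.
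3. Existence follows by the continuity method along $a_{\rm per}+t\tilde a$.
4. The corrector is shown to be bounded, again using the Green function.
5. The $L^2$ error estimate is imported from [1].

### 1.3 What is new

The contribution is the proof, which rests on two observations.

* Existence needs neither periodicity nor Voronoi cells. Hole filling, used in [10] only for uniqueness, also solves the equation for *every* elliptic $a$ in the space $X$ of functions with bounded $L^2$ norms on dyadic annuli (Lemma 3).
* Once the solution exists, the same estimate identifies its profile. It suffices to compare it with copies of the solution for a single defect (Lemma 7).

These two lemmas replace stages 1–3. Poincaré's inequality replaces stage 4, and stage 5 is proved directly. The argument also gives Theorem 1 for $d=2$, which is only sketched in [10]. Moreover, **both theorems remain true with $\mathcal B^2$ replaced by the larger space $X$**, so the defects need not have prescribed positions or a common shape. The variants with exponent $r\neq2$ in the appendix of [10] are not considered here.

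The individual tools are known. Hole filling is due to Widman [15]. Energy decay, duality and dyadic decomposition are combined in the same way in proofs of weighted estimates in stochastic homogenization [9], [6, §4.2.2]. Section 4 uses the classical flux corrector [12] and the duality method of Griso [11] and Suslina [14]; see also [13].

Besides Lax–Milgram, Poincaré's inequality and basic facts on harmonic functions, we use three textbook results.

**(T1) Interior Schauder estimate** [7, Theorem 5.19]. Let $a\in C^\alpha$ be elliptic, let $F\in C^\alpha$, and let $u\in H^1_{\rm loc}$ solve $\operatorname{div}(a\nabla u+F)=0$. Then, with $C$ independent of $x$,
$$\|\nabla u\|_{C^\alpha(B_1(x))}\le C\big(\|\nabla u\|_{L^2(B_2(x))}+\|F\|_{C^\alpha}\big).$$

**(T2) $H^2$ regularity** [8, Theorem 9.15 and Lemma 9.17]. In Theorem 2, $\|u^*\|_{H^2(\Omega)}\le C\|f\|_{L^2(\Omega)}$.

**(T3) Boundary strips.** If $\Gamma_\varepsilon=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\varepsilon\}$, then $\|h\|_{L^2(\Gamma_\varepsilon)}\le C\varepsilon^{1/2}\|h\|_{H^1(\Omega)}$. This is the one-dimensional embedding $H^1\subset L^\infty$ applied in boundary charts.

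## 2. Solving the equation on dyadic annuli

Let $A_0=B_1$ and $A_k=B_{2^k}\setminus B_{2^{k-1}}$ for $k\ge1$. For $f\in L^2_{\rm loc}(\mathbb R^d)$ put
$$\|f\|_X=\sup_k\|f\|_{L^2(A_k)},\qquad [f]=\limsup_{k\to\infty}\|f\|_{L^2(A_k)}.$$
Let $X$ be the space of $f$ with $\|f\|_X<\infty$, or equivalently $[f]<\infty$. It is a Herz space.

A ball of radius $2^n$, $n\ge0$, meets at most $n+4$ annuli. Indeed, apart from the first and the last, each annulus $A_k$ that it meets has $k\geq 1$ and width $2^{k-1}\le2^{n+1}$. Hence
$$\int_{B_{2^n}(x)}|f|^2\le(n+4)\|f\|_X^2\qquad\text{for all }x\in\mathbb R^d.\tag{1}$$
In particular $X\subset L^2_{\rm unif}$, and for $f\in X$ the mean of $|f|^2$ over $B_{2^n}(x)$ tends to $0$ as $n\to\infty$.

**Lemma 3.** *Let $a$ be any elliptic matrix field and let $F\in X$. There is $u\in H^1_{\rm loc}$, unique up to a constant, with $\nabla u\in X$ and $\operatorname{div}(a\nabla u+F)=0$ in $\mathbb R^d$. It satisfies $[\nabla u]\le C[F]$, with $C=C(d,\lambda,\Lambda)$.*

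*Proof.* **Hole filling.** Suppose that $\operatorname{div}(a\nabla v)=0$ in $B_{2r}$. Test with $\chi^2(v-m)$, where $m$ is any constant and $\chi\in C_c^\infty(B_{2r})$ satisfies $\chi=1$ on $B_r$ and $|\nabla\chi|\le2/r$. This gives Caccioppoli's inequality
$$\int_{B_r}|\nabla v|^2\le\frac C{r^2}\int_{B_{2r}\setminus B_r}|v-m|^2.\tag{2}$$
Take for $m$ the mean of $v$ over the annulus. By Poincaré's inequality, the right side is at most $K\int_{B_{2r}\setminus B_r}|\nabla v|^2$, with $K=K(d,\lambda,\Lambda)$. Adding $K\int_{B_r}|\nabla v|^2$ to both sides gives
$$\|\nabla v\|_{L^2(B_r)}\le\theta\,\|\nabla v\|_{L^2(B_{2r})},\qquad\theta=\sqrt{K/(K+1)}<1.\tag{3}$$

**Uniqueness.** If $v$ is the difference of two solutions, then by (3) and (1),
$$\|\nabla v\|_{L^2(B_{2^j})}\le\theta^{n-j}\sqrt{n+4}\,\|\nabla v\|_X\to0\qquad(n\to\infty).$$

**Existence.** Recall that an $L^2_{\rm loc}$ limit of gradients is a gradient. Let $\mathcal H$ be the closure of $\{\nabla\phi:\phi\in C_c^\infty(\mathbb R^d)\}$ in $L^2$. By Lax–Milgram, for each $G\in L^2$ there is a unique $T_aG\in\mathcal H$ with $aT_aG+G\perp\mathcal H$, and $\|T_a\|\le1/\lambda$. The adjoint of $T_a$ is $T_{a^{\mathsf T}}$, because
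$$\int G'\cdot T_aG=-\int T_{a^{\mathsf T}}G'\cdot aT_aG=\int T_{a^{\mathsf T}}G'\cdot G .$$
We claim that
$$\|1_{A_j}T_a1_{A_k}\|_{L^2\to L^2}\le\lambda^{-1}\theta^{|j-k|-1}.\tag{4}$$
For $j=k$ this is clear. For $j<k$, we have $T_a(1_{A_k}G)=\nabla v$ with $\operatorname{div}(a\nabla v)=0$ in $B_{2^{k-1}}$, so (4) follows from $k-1-j$ applications of (3). For $j>k$, apply this to $a^{\mathsf T}$ and take adjoints.

By (4), the series $\sum_kT_a(1_{A_k}F)$ converges in $L^2_{\rm loc}$. Its sum is a gradient $\nabla u$ that solves the equation and satisfies
$$\|\nabla u\|_{L^2(A_j)}\le C\sum_{k\ge0}\theta^{|j-k|}\|F\|_{L^2(A_k)} .$$
Thus $\nabla u\in X$. For fixed $n$, the terms with $k\le n$ tend to $0$ as $j\to\infty$, and the others total at most $C\sup_{k>n}\|F\|_{L^2(A_k)}$. Letting $n\to\infty$ gives $[\nabla u]\le C[F]$. ∎

**Lemma 4.** *If $\nabla u\in X\cap L^\infty$, then $u(x)=o(|x|)$ at infinity, and $u$ is bounded when $d\ge3$.*

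*Proof.* Let $B'\subset B$ be balls of radii $2^k$ and $2^{k+1}$, with $k\ge0$. By Poincaré's inequality and (1), the means of $u$ over $B'$ and $B$ differ by at most $C2^{k(1-d/2)}\sqrt{k+1}\,\|\nabla u\|_X$. Let $n\ge0$ be the least integer with $|x|\le2^n$. Summing along the chain
$$B_1(x)\subset B_2(x)\subset\dots\subset B_{2^n}(x)\subset B_{2^{n+1}}(0)\supset B_{2^n}(0)\supset\dots\supset B_1(0)$$
gives
$$|u(x)-u(0)|\le2\|\nabla u\|_{L^\infty}+C\|\nabla u\|_X\sum_{k=0}^n2^{k(1-d/2)}\sqrt{k+1}.$$
The sum is bounded if $d\ge3$, and is at most $(n+1)^{3/2}$ if $d=2$. ∎

The next proposition produces both the corrector and the flux corrector.

**Proposition 5.** *Assume (A) and $\tilde a\in X$. Let $F=F_{\rm per}+\tilde F$, with $F_{\rm per}\in C^\alpha$ periodic and $\tilde F\in X\cap C^\alpha$. Then $\operatorname{div}(a\nabla u+F)=0$ has a solution $u=u_{\rm per}+\tilde u$, where $u_{\rm per}$ is periodic, $\nabla u_{\rm per}\in C^\alpha$ and $\nabla\tilde u\in X\cap C^\alpha$. This solution is $o(|x|)$ at infinity, and is bounded when $d\ge3$.*

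*Proof.* Solve $\operatorname{div}(a_{\rm per}\nabla u_{\rm per}+F_{\rm per})=0$ on the torus by Lax–Milgram. By (T1), $\nabla u_{\rm per}\in C^\alpha$, so $\tilde a\nabla u_{\rm per}+\tilde F\in X\cap C^\alpha$. Lemma 3 gives $\tilde u$ with $\nabla\tilde u\in X$ and
$$\operatorname{div}\big(a\nabla\tilde u+\tilde a\nabla u_{\rm per}+\tilde F\big)=0 .$$
The two equations add up to the required one. By (1) and (T1), $\nabla\tilde u\in C^\alpha$. Now apply Lemma 4 to $\tilde u$. ∎

## 3. Proof of Theorem 1

### 3.1 The theorem with $X$ in place of $\mathcal B^2$

Assume (A) and $\tilde a\in X$. Proposition 5 with $F=ap$ gives a corrector $w_p=w_{{\rm per},p}+\tilde w_p$ with all the required properties. Here
$$\operatorname{div}\big(a\nabla\tilde w_p+\tilde a(p+\nabla w_{{\rm per},p})\big)=0,\qquad\nabla\tilde w_p\in X\cap C^\alpha.\tag{5}$$

For uniqueness, let $v$ be the difference of two correctors. Write $\nabla v=g_{\rm per}+\tilde g$ with $g_{\rm per}\in L^2_{\rm per}$ and $\tilde g\in X$. Since $v=o(|x|)$, inequality (2) with $m=0$ shows that the mean of $|\nabla v|^2$ over $B_{2^n}$ tends to $0$. By (1), so does the mean of $|\tilde g|^2$, and hence so does the mean of $|g_{\rm per}|^2$. Thus $g_{\rm per}=0$, and $v$ is constant by Lemma 3.

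To obtain Theorem 1, it remains to show that $\mathcal B^2\subset X$, and that $\nabla\tilde w_p\in\mathcal B^2$ when $\tilde a\in\mathcal B^2$.

### 3.2 Cells and annuli

**Lemma 6.** *(i) For each $r>0$, we have $B_r(z)\subset V_z$ for all but finitely many $z\in\mathcal G$.*

*(ii) There is $N$ such that each cell meets at most $N$ annuli and each annulus meets at most $N$ cells.*

*Proof.* Two distinct numbers in $\{0,\pm2,\pm4,\pm8,\dots\}$ differ by at least half the larger modulus. Every nonzero coordinate of a point $z\in\mathcal G$ has modulus at least $2^{-C_0}|z|/\sqrt d$. So distinct $z,z'\in\mathcal G$ satisfy $\min(|z|,|z'|)\le C|z-z'|$, and hence $\max(|z|,|z'|)\le(C+1)|z-z'|$. For a small fixed $c>0$, the balls $B_{c|z|}(z)$ are therefore disjoint, and $B_{c|z|}(z)\subset V_z$. This proves (i).

Let $x\in V_z$. Since $0\in\mathcal G$, we have $|x-z|\le|x|$, so $|z|\le2|x|$. Suppose that $|x|\ge2\sqrt d$, and let $x_i$ be a coordinate of largest modulus. Take $y=\operatorname{sign}(x_i)2^ke_i\in\mathcal G$, where $2^k\le|x_i|<2^{k+1}$. Then
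$$|x-z|^2\le|x-y|^2\le|x|^2-\tfrac34x_i^2\le\big(1-\tfrac3{4d}\big)|x|^2,$$
so $|x|\le C|z|$. Thus $1+|x|$ and $1+|z|$ are comparable for all $x\in V_z$, uniformly in $z$.

It follows that each cell meets boundedly many annuli. If $z\ne0$ and $V_z$ meets $A_k$, then $|z|$ is comparable to $2^k$. The disjoint balls $B_{c|z|}(z)$ around such points lie in $B_{C2^k}$, and comparing volumes bounds their number. ∎

Define the operator that copies a function into every cell:
$$Sg=\sum_{z\in\mathcal G}1_{V_z}\,g(\cdot-z).$$
The cells tile $\mathbb R^d$ up to a null set, so $S(gh)=(Sg)(Sh)$. Since $\mathcal G\subset\mathbb Z^d$, we have $Sg=g$ for periodic $g$. By Lemma 6(ii),
$$\|Sg\|_X\le\sqrt N\,\|g\|_{L^2(\mathbb R^d)}.\tag{6}$$

Write $f\equiv g$ if $[f-g]=0$. This relation is preserved by sums and by multiplication by bounded functions. By Lemma 6(ii), it is equivalent to $\|f-g\|_{L^2(V_z)}\to0$ as $|z|\to\infty$. Together with (6) and $X\subset L^2_{\rm unif}$, this gives
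$$\mathcal B^2=\{f\in L^2_{\rm loc}:\ f\equiv Sf_\infty\text{ for some }f_\infty\in L^2(\mathbb R^d)\}\subset X.\tag{7}$$

### 3.3 The profile of the solution

**Lemma 7.** *Assume (A) and $\tilde a\in\mathcal B^2$. If $F\in\mathcal B^2$, then the solution in Lemma 3 satisfies $\nabla u\in\mathcal B^2$.*

*Proof.* Put $a_\infty=a_{\rm per}+\tilde a_\infty$, so that $a\equiv Sa_\infty$. By Lemma 6(i), $a(\cdot+z)\to a_\infty$ in $L^2_{\rm loc}$ as $|z|\to\infty$ in $\mathcal G$. Hence $a_\infty$ is elliptic. Consider the gradient and the flux for this single defect:
$$g=T_{a_\infty}F_\infty\in\mathcal H,\qquad J=a_\infty g+F_\infty\in\mathcal H^\perp.$$
We show that $\nabla u\equiv Sg$.

Divergence-free $C_c^\infty$ fields are dense in $\mathcal H^\perp$. Indeed, an element of $\mathcal H^\perp$ that is orthogonal to all fields $\partial_j\varphi\,e_i-\partial_i\varphi\,e_j$, $\varphi\in C_c^\infty$, is divergence-free and curl-free. It is then harmonic and in $L^2$, so it vanishes.

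Given $\delta>0$, we can therefore choose a function $\phi$ and a vector field $\psi$ in $C_c^\infty$ with
$$\operatorname{div}\psi=0,\qquad\|\nabla\phi-g\|_{L^2}+\|\psi-J\|_{L^2}\le\delta .$$
Form the locally finite sums $\Phi=\sum_{z\in\mathcal G}\phi(\cdot-z)$ and $\Psi=\sum_{z\in\mathcal G}\psi(\cdot-z)$. By Lemma 6(i), $\nabla\Phi=S(\nabla\phi)$ and $\Psi=S\psi$ outside a bounded set. In particular, both belong to $X$. Since $\operatorname{div}\Psi=0$,
$$\operatorname{div}\big(a\nabla(u-\Phi)+G\big)=0,\qquad\text{where }G=a\nabla\Phi+F-\Psi\in X .$$
As $S(\nabla\phi)$ is bounded, $a\nabla\Phi\equiv(Sa_\infty)S(\nabla\phi)=S(a_\infty\nabla\phi)$. Therefore
$$G\equiv S(a_\infty\nabla\phi+F_\infty-\psi)=S\big(a_\infty(\nabla\phi-g)+J-\psi\big),$$
and (6) gives $[G]\le C\delta$. Lemma 3, applied to $u-\Phi$, now yields
$$[\nabla u-Sg]\le[\nabla(u-\Phi)]+[S(\nabla\phi-g)]\le C\delta .$$
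Here $C$ does not depend on $\delta$. So $\nabla u\equiv Sg$, and $\nabla u\in\mathcal B^2$ by (7). ∎

Now let $\tilde a\in\mathcal B^2$. By (7), §3.1 applies. Since $p+\nabla w_{{\rm per},p}$ is bounded and periodic,
$$\tilde a(p+\nabla w_{{\rm per},p})\equiv S\big(\tilde a_\infty(p+\nabla w_{{\rm per},p})\big),$$
so this field belongs to $\mathcal B^2$. Lemma 7, applied to (5), gives $\nabla\tilde w_p\in\mathcal B^2$. Uniqueness was proved in §3.1 in a larger class. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We assume only (A), $\tilde a\in X$ and $d\ge3$. By Proposition 5, $w_k$ and $\nabla w_k$ are bounded. Repeated indices are summed, and $(\operatorname{div}M)^i=\partial_jM^{ij}$ for a matrix field $M$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and $h_\varepsilon=h(\cdot/\varepsilon)$ for a function $h$ on $\mathbb R^d$.

**Step 1: a bounded flux corrector.** The field $q_k=a(e_k+\nabla w_k)-a^*e_k$ is divergence-free. It is the sum of a periodic $C^\alpha$ field of mean zero and of $\tilde a(e_k+\nabla w_{{\rm per},e_k})+a\nabla\tilde w_{e_k}\in X\cap C^\alpha$.

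For $i<j$, apply Proposition 5 with the identity matrix as coefficient and $F=q_k^je_i-q_k^ie_j$. Call the solution $\sigma_k^{ij}$, and extend it by skew-symmetry in $i,j$. This gives a bounded skew-symmetric matrix field $\sigma_k$ with bounded gradient and
$$\Delta\sigma_k^{ij}=\partial_jq_k^i-\partial_iq_k^j .$$
Since $\operatorname{div}q_k=0$, the field $\operatorname{div}\sigma_k-q_k$ is harmonic. It is the sum of a periodic field of mean zero and a field in $X$. By (1), its mean over $B_{2^n}(x)$ tends to $0$ for every $x$. The mean value property gives $\operatorname{div}\sigma_k=q_k$.

**Step 2: the error equation.** For any $\xi\in H^1(\Omega)^d$, put
$$\rho=u^\varepsilon-u^*-\varepsilon(w_k)_\varepsilon\,\xi_k,\qquad E=(a^*-a_\varepsilon)(\nabla u^*-\xi)+\varepsilon(\sigma_k-w_ka)_\varepsilon\nabla\xi_k .$$
By Step 1, $\varepsilon\operatorname{div}(\xi_k(\sigma_k)_\varepsilon)=\xi_k(q_k)_\varepsilon+\varepsilon(\sigma_k)_\varepsilon\nabla\xi_k$. Expanding $\nabla\rho$ therefore gives
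$$a_\varepsilon\nabla\rho=(a_\varepsilon\nabla u^\varepsilon-a^*\nabla u^*)-\varepsilon\operatorname{div}\big(\xi_k(\sigma_k)_\varepsilon\big)+E .$$
The first two terms on the right are divergence-free fields in $L^2(\Omega)$, the second by skew-symmetry. Hence
$$\int_\Omega a_\varepsilon\nabla\rho\cdot\nabla v=\int_\Omega E\cdot\nabla v\qquad\text{for all }v\in H_0^1(\Omega).\tag{8}$$

**Step 3: the $L^2$ estimate.** For $\varepsilon>1$, the bound $\|R^\varepsilon\|\le C\varepsilon\|f\|$ follows from the energy estimates for $u^\varepsilon$ and $u^*$. So let $\varepsilon\le1$.

Choose $\xi=\eta\nabla u^*$, where $\eta=\min(1,\operatorname{dist}(\cdot,\partial\Omega)/\varepsilon)$. Then $\rho\in H^1_0(\Omega)$. Since $w_k$, $\nabla w_k$ and $\sigma_k$ are bounded, we have almost everywhere
$$|E|\le C\big(1_{\Gamma_\varepsilon}|\nabla u^*|+\varepsilon|\nabla^2u^*|\big),\qquad|\nabla u^\varepsilon|\le|\nabla\rho|+C\big(|\nabla u^*|+\varepsilon|\nabla^2u^*|\big).$$
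The first bound, with (8), (T2) and (T3), gives for all $v\in H^1_0(\Omega)$
$$\Big|\int_\Omega a_\varepsilon\nabla\rho\cdot\nabla v\Big|\le C\|f\|\big(\varepsilon^{1/2}\|\nabla v\|_{L^2(\Gamma_\varepsilon)}+\varepsilon\|\nabla v\|\big).\tag{9}$$
Taking $v=\rho$ yields $\|\nabla\rho\|\le C\varepsilon^{1/2}\|f\|$. The second bound, with (T2) and (T3), then gives
$$\|\nabla u^\varepsilon\|_{L^2(\Gamma_\varepsilon)}\le C\varepsilon^{1/2}\|f\|.\tag{10}$$

Estimate (10) holds for every $f\in L^2(\Omega)$. It also holds for the coefficient $a^{\mathsf T}$, which satisfies the same assumptions as $a$. Let $v\in H^1_0(\Omega)$ solve $-\operatorname{div}(a_\varepsilon^{\mathsf T}\nabla v)=\rho$. Then $\|\nabla v\|_{L^2(\Gamma_\varepsilon)}\le C\varepsilon^{1/2}\|\rho\|$ by (10), and $\|\nabla v\|\le C\|\rho\|$ by the energy estimate. So (9) gives
$$\|\rho\|^2=\int_\Omega a_\varepsilon\nabla\rho\cdot\nabla v\le C\varepsilon\|f\|\,\|\rho\| .$$
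Since $|R^\varepsilon-\rho|\le C\varepsilon|\nabla u^*|$, we conclude that $\|R^\varepsilon\|\le C\varepsilon\|f\|$.

**Step 4: the interior gradient estimate.** Now choose $\xi=\nabla u^*$ in Step 2. Then $\rho=R^\varepsilon$, and $\|E\|\le C\varepsilon\|f\|$ by (T2). In (8), take $v=\chi^2R^\varepsilon$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on $\Omega_1$. Ellipticity and Young's inequality give
$$\|\nabla R^\varepsilon\|_{L^2(\Omega_1)}\le C\big(\|R^\varepsilon\|+\|E\|\big)\le C\varepsilon\|f\| .$$
This proves Theorem 2. ∎

In particular, $\|u^\varepsilon-u^*\|\le C\varepsilon\|f\|$. So the proof also shows that the homogenized matrix of $a$ is the periodic one, $a^*$.

## References

1. X. Blanc, M. Josien, C. Le Bris, *Precised approximations in elliptic homogenization beyond the periodic setting*, Asymptot. Anal. 116 (2020), 93–137.
2. X. Blanc, C. Le Bris, P.-L. Lions, *A possible homogenization approach for the numerical simulation of periodic microstructures with defects*, Milan J. Math. 80 (2012), 351–367.
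3. X. Blanc, C. Le Bris, P.-L. Lions, *Local profiles for elliptic problems at different scales: defects in, and interfaces between periodic structures*, Comm. Partial Differential Equations 40 (2015), 2173–2236.
4. X. Blanc, C. Le Bris, P.-L. Lions, *On correctors for linear elliptic homogenization in the presence of local defects*, Comm. Partial Differential Equations 43 (2018), 965–997.
5. A. Braides, G. Dal Maso, C. Le Bris, *A closure theorem for Γ-convergence and H-convergence with applications to non-periodic homogenization*, arXiv:2402.19031.
6. N. Clozeau, A. Gloria, *Quantitative nonlinear homogenization: control of oscillations*, arXiv:2104.04263.
7. M. Giaquinta, L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.
8. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
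9. A. Gloria, S. Neukamm, F. Otto, *A regularity theory for random elliptic operators*, Milan J. Math. 88 (2020), 99–170; arXiv:1409.2678.
10. R. Goudey, *A periodic homogenization problem with defects rare at infinity*, Netw. Heterog. Media 17 (2022), 547–592. Our references are to the version arXiv:2109.05506.
11. G. Griso, *Interior error estimate for periodic homogenization*, Anal. Appl. 4 (2006), 61–79.
12. V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
13. Z. Shen, *Lectures on Periodic Homogenization of Elliptic Systems*, arXiv:1710.11257.
14. T. A. Suslina, *Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates*, Mathematika 59 (2013), 463–476.
15. K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971), 299–308.
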